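# Absorbing Boundary Conditions as Limits of Complex Potentials on Lipschitz Surfaces, With and Without Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time and place at which a quantum particle is detected can be modeled by a complex absorbing potential (CAP) or by an absorbing boundary condition (ABC). Kaimal and Tumulka recently argued, in one dimension and without a proof of dynamical convergence, that an ABC arises from a CAP of thickness $L\to0$ in front of a Dirichlet wall. We prove such a limit for every bounded Lipschitz region in every dimension. The potential consists of an absorber and a square well whose shape solves an obstacle problem. The joint distribution of detection time and place converges in total variation for every initial state. For smooth states the error is $\mathcal O(L)$, uniformly over all times, and an example shows that this order is attained. By adding a spin–orbit term to the layer, we also obtain the spin-coupled ABC for spin-1/2 particles.

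## 1 Introduction

Suppose a quantum particle is released in a region $\Omega$ whose boundary $\Sigma$ is lined with detectors. Two well-studied rules predict the time $T$ and place $X$ of the click. One uses a CAP [1] and describes a soft detector. The other uses an ABC [2, 3] and describes a hard one. To regard the hard detector as an idealization of soft ones, we need to know that the first rule converges to the second.

Tumulka [4] derived this limit heuristically for an imaginary potential backed by a Neumann wall. Kaimal and Tumulka [5], building on [6], replaced the Neumann wall by the more realistic Dirichlet wall. They showed that the generalized eigenfunctions on the half-line converge. Convergence of the time evolution and of the distribution was argued to be plausible, curved surfaces were left as an expectation, and spin-dependent ABCs were not treated.

For real potentials, Robin conditions were obtained from Dirichlet walls by Šeba [7] on the half-line. The closest rigorous result in higher dimension is due to Lotoreichik and Post [8]. They prove strong resolvent convergence on smooth domains, for real potentials depending only on the distance to $\Sigma$. Their Robin coefficient is determined by the mean curvature; see also [9]. These works do not concern absorption or detection.

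Our results go further in four ways:

1. The surface may be any compact Lipschitz surface, so edges and corners are allowed. The ABC parameter may be any bounded function with imaginary part bounded below by a positive constant.
2. The joint distribution of $(T,X)$ converges in total variation.
3. The error is $\mathcal O(L)$, both for the resolvent and, for smooth states, for the distribution. In bounded regions the latter bound covers the whole time axis.
4. The spin-coupled ABC of [10, 11] is well posed and is also a limit of Dirichlet layers.

The main idea is to prescribe a zero-energy solution $\varphi$ and let it determine the well, instead of prescribing the well as a function of the distance to $\Sigma$. Division by $\varphi$, the classical ground state transform, then turns the Dirichlet problem into a weighted Robin problem, similar to those of the diffuse domain method [12]. Other borrowed techniques are credited where they are used.

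Section 2 recalls the two rules, Section 3 states the results, Section 4 contains the proofs, and Section 5 concludes.

## 2 Background

We use units with $\hbar=2m=1$. Throughout, $\Omega\subset\mathbb R^d$ is open and connected, with compact Lipschitz boundary $\Sigma$ and outward unit normal $n$. This includes the half-line. Norms and inner products without subscript are those of $L^2(\Omega)$, and a set as subscript means $L^2$ of that set. Inner products are antilinear in the first slot. Initial states have $\|\psi_0\|=1$.

### 2.1 Complex Absorbing Potentials

Let $V_L$ be bounded with $\operatorname{Im}V_L\le0$. Let $H_L=-\Delta+V_L$ with a Dirichlet condition on $\Sigma$, and put $\psi^L_t=e^{-iH_Lt}\psi_0$. Detection occurs in $dt\,dx$ with probability
$$-2\operatorname{Im}V_L(x)\,|\psi^L_t(x)|^2\,dx\,dt .$$
The probability of no detection up to time $t$ is $\|\psi^L_t\|^2$.

### 2.2 Absorbing Boundary Conditions

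Fix $\beta\in L^\infty(\Sigma)$ with $\operatorname{Im}\beta\ge\kappa>0$. The Hamiltonian $H$ is $-\Delta$ with the ABC $\partial_n\psi=\beta\psi$. It is defined by the closed sectorial form
$$q(w,v)=\langle\nabla w,\nabla v\rangle-\langle w,\beta v\rangle_\Sigma\quad\text{on }H^1(\Omega),$$
and $e^{-iHt}$ is a contraction semigroup (cf. [13]). Put $\psi_t=e^{-iHt}\psi_0$ and $\Gamma v=\sqrt{2\operatorname{Im}\beta}\;v|_\Sigma$. The density of $(T,X)$ is $\rho(t,p)=|\Gamma\psi_t(p)|^2$. For $\psi_0\in\operatorname{dom}H$,
$$\|\psi_\tau\|^2+\int_0^\tau\|\Gamma\psi_t\|_\Sigma^2\,dt=\|\psi_0\|^2.\tag{1}$$
As in [2], this identity extends $\Gamma\psi_t$, and hence $\rho$, to all $\psi_0\in L^2(\Omega)$.

For spin 1/2 in $d=3$, the spin-coupled ABC is
$$\sigma\cdot\nabla\psi=\beta\,(\sigma\cdot n)\,\psi\quad\text{on }\Sigma,\tag{2}$$
where $\sigma$ denotes the Pauli matrices. The formula for $\rho$ is the same. For $\beta=i\kappa$, this condition arises in [10] as a non-relativistic limit and is studied numerically in [11].

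## 3 Setup and Results

Choose a smooth, compactly supported vector field $N$ with $N\cdot n\le-c<0$ a.e. on $\Sigma$, and set
$$\Phi_s(x)=x+sN(x),\qquad\Lambda_L=\{\Phi_s(p):p\in\Sigma,\ 0<s\le L\}.$$
We use the following standard facts, valid for small $s$ and $L$ (see [14, Sec. 4]). The map $\Phi_s$ is a diffeomorphism of $\mathbb R^d$. The set $\Omega_s:=\Phi_s(\Omega)=\Omega\setminus\Lambda_s$ has distance at least $cs$ from $\Sigma$. The coordinates $(p,s)$ on $\Lambda_L$ are bi-Lipschitz, with $dx=J(p,s)\,dS(p)\,ds$ and $c\le J\le C$.

Constants $c,C>0$ never depend on $L$, which is always taken sufficiently small.

**Definition.** A *Dirichlet layer* for $\beta$ is a family of potentials
$$V_L=W_L-\frac{\beta_L\,\omega_L}{\varphi^2J}\ \text{ on }\Lambda_L,\qquad V_L=0\ \text{ elsewhere},\tag{3}$$
with the following properties.

- The *profile* $\varphi=\varphi_L$ satisfies $0<\varphi\le1$ and $1-\varphi\in H^1(\Omega)$. It has trace zero on $\Sigma$ and equals 1 on $\Omega_L$. It solves $\Delta\varphi=W_L\varphi$ in $\Omega$, where $|W_L|\le C/L^2$.
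- The *depth distribution* $\omega_L(p,s)$ satisfies $0\le\omega_L\le C\varphi^2/L$ and $\int_0^L\omega_L\,ds=1$.
- The function $\beta_L$ on $\Sigma$ satisfies $\|\beta_L-\beta\|_\infty\le CL$.

The complex well of [5] on $(-\infty,0)$,
$$V_L=-\Big(\frac{\pi}{2L}+\frac{2\beta}{\pi}\Big)^2\,1_{[-L,0]},\tag{4}$$
is a Dirichlet layer. On $[-L,0]$, take $\varphi=\sin(\pi|x|/2L)$, $\omega_L=2\varphi^2/L$ and $\beta_L=\beta+2\beta^2L/\pi^2$.

A click at $\Phi_s(p)$ is recorded as a click at $p$. The resulting density of $(T,X)$ is
$$\rho_L(t,p)=2\operatorname{Im}\beta_L(p)\int_0^L\big|(\psi_t^L/\varphi)(\Phi_s(p))\big|^2\,\omega_L(p,s)\,ds .$$
For $0<\tau\le\infty$ we measure the error by
$$d_\tau=\int_0^\tau\!\!\int_\Sigma|\rho_L-\rho|\,dS\,dt,\qquad\mathcal E_\tau=d_\tau+\sup_{t<\tau}\|\psi^L_t-\varphi\psi_t\|.$$
The total variation distance between the two distributions, including the outcome "never detected," is at most $d_\infty$.

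**Theorem 1. Existence of a square layer:** *Let $\Omega$ be bounded. There are $\lambda_L=C/L^2$ and open sets $S_L\subset\Lambda_{L/2}$ such that*
$$V_L=-\lambda_L1_{S_L}-\frac{2\beta}{LJ}\,1_{\Lambda_L\setminus\Lambda_{L/2}}\tag{5}$$
*is a Dirichlet layer for $\beta$, with $\varphi=1$ on $\Omega_{L/2}$.*

**Theorem 2. Convergence of the Hamiltonian:** *For every Dirichlet layer and a sufficiently large constant $K$,*
$$\|(H_L+K)^{-1}-\varphi(H+K)^{-1}\varphi\|\le CL,\qquad\|(H_L+K)^{-1}-(H+K)^{-1}\|\le CL^{1/2}.$$

**Theorem 3. Convergence of the probability distribution:** *For every Dirichlet layer the following holds.*

*(a) For every $\psi_0\in L^2(\Omega)$ and $\tau<\infty$, $\mathcal E_\tau\to0$ as $L\to0$. If $\Omega$ is bounded, then $\mathcal E_\infty\to0$.*

*(b) If $\psi_0\in C_c^\infty(\Omega_L)$, then $\mathcal E_\tau\le CL(1+\tau)\|\psi_0\|_{H^6}$.*

*(c) If, in addition, $\Omega$ is bounded, then $\mathcal E_\infty\le CL\|\psi_0\|_{H^{20}}$.*

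*The constants do not depend on $\psi_0$ or $\tau$.*

**Theorem 4. The spin-coupled ABC:** *Let $\Omega\subset\mathbb R^3$ be bounded. The operator $H=-\Delta$ with boundary condition (2), understood as in Section 4.4, generates a contraction semigroup on $L^2(\Omega;\mathbb C^2)$, and detection occurs with probability 1. Take $V_L$ from (5) and $\chi_L\in C_c^\infty(\Omega_{L/2})$ with $0\le\chi_L\le1$ and $\chi_L=1$ on $\Omega_L$. Let*
$$H_L=-\Delta+V_L+\sigma\cdot\big(\nabla\chi_L\times(-i\nabla)\big)\tag{6}$$
*with a Dirichlet condition on $\Sigma$. Then $\mathcal E_\infty\to0$ for every $\psi_0$.*

**Theorem 5. Sharpness:** *(a) For bounded $\Omega$ there is $\delta>0$ with the following property. Let $V_L$ be any bounded potentials supported in $\Lambda_L$ with $\operatorname{Im}V_L\le0$ and $\operatorname{Re}V_L\ge-\delta/L^2$. Then, for every $\psi_0$, the probability of detection before any fixed time tends to 0.*

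*(b) For the well (4) with $\beta=i\kappa$ and every $\psi_0\in C_c^\infty((-\infty,0))$, there are $\tau<\infty$ and $c>0$ such that $d_\tau\ge cL$ for all small $L$.*

Thus a well of depth of order $L^{-2}$ is necessary, and the rate in Theorem 3(b) cannot be improved in general.

**Remark 1.** The flat formula (4) gives a different ABC on a curved surface, so the expectation in [5, Remark 3] needs a correction. Let $\Omega\subset\mathbb R^3$ be the ball of radius $R$, let $\beta$ be constant, and use (4) in the shell $R-L<r<R$. Take $N=-x/|x|$ near $\Sigma$. In the shell, take $\varphi$ proportional to $\sin(\nu(R-r))/r$, with $\varphi=1$ and $\varphi'=0$ at $r=R-L$. This requires $-\nu\cot(\nu L)=1/(R-L)$, and the root near $\pi/2L$ satisfies
$$\nu^2=\frac{\pi^2}{4L^2}+\frac2{RL}+\mathcal O(1).$$
So (4) equals $-\nu^2-2(\beta-1/R)/L+\mathcal O(1)$. Also $\int_0^L\varphi^2J\,ds=L/2+\mathcal O(L^2)$. With $\omega_L$ proportional to $\varphi^2J$, this is a Dirichlet layer for $\beta-1/R$. By Theorems 2 and 3, the limit is the ABC with parameter $\beta-1/R$. The shift is the curvature effect known for real potentials [8, 9]. The layer (5) produces no shift.

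## 4 Derivation

### 4.1 Theorem 1: Shape of the Well

Let $\lambda_1$ be the lowest Dirichlet eigenvalue of the unit ball. Choose $R=cL$ such that all points of $\Omega$ within distance $R$ of $\Sigma$ lie in $\Lambda_{L/2}$, and put $\lambda=\lambda_1/R^2$. Minimize
$$I(\varphi)=\int_\Omega\big(|\nabla\varphi|^2-\lambda\varphi^2\big)$$
over real $\varphi\in H_0^1(\Omega)$ with $|\varphi|\le1$. A minimizer exists by Rellich's theorem, and we may take it nonnegative. It is nonzero, because $\Omega$ contains a ball of radius greater than $R$, whose ground state makes $I$ negative.

Since $\varphi\ge0$, the lower constraint is inactive. Hence
$$\langle\nabla\varphi,\nabla(v-\varphi)\rangle\ge\lambda\langle\varphi,v-\varphi\rangle\quad\text{for all real }v\in H^1_0(\Omega)\text{ with }v\le1 .$$
This is an obstacle problem with constant obstacle and bounded right-hand side, so $\varphi\in W^{2,r}_{\rm loc}(\Omega)$ for all $r<\infty$ [15, Ch. IV]. On the open set $S=\{\varphi<1\}$ we have $-\Delta\varphi=\lambda\varphi$, and $\Delta\varphi=0$ a.e. on $\{\varphi=1\}$. Thus $-\Delta\varphi=\lambda1_S\varphi$. In particular, $\varphi$ is superharmonic and therefore positive.

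It remains to locate $S$. Let $x_0\in\Omega$ have distance greater than $R$ from $\Sigma$. Let $e$ be the Dirichlet ground state of $B=B(x_0,R)$, normalized by $e(x_0)=\max e=1$ and extended by zero. Then $I(e)=0$, so
$$I(\max(\varphi,e))+I(\min(\varphi,e))=I(\varphi).$$
Minimality gives $I(\min(\varphi,e))\le0$. Since $\min(\varphi,e)\in H^1_0(B)$, it must be a multiple of $e$. It equals $e$ near $\partial B$, because $\varphi>0$ on $\overline B$. Hence $\varphi\ge e$ and $\varphi(x_0)=1$.

So $S\subset\Lambda_{L/2}$. Taking $\beta_L=\beta$ and $\omega_L=(2/L)1_{\{L/2<s\le L\}}$ gives (5). ∎

### 4.2 Theorem 2: The Hamiltonian

#### 4.2.1 Ground State Transform

Write $\Lambda=\Lambda_L$ and $\|w\|_{1,\Lambda}=\|w\|_{H^1(\Lambda)}$. Put
$$\|w\|_\omega^2=\int_\Sigma\int_0^L|w(\Phi_s(p))|^2\,\omega_L\,ds\,dS .$$
Functions on $\Sigma$ are regarded as independent of $s$, so their $\omega$-norm is their $L^2(\Sigma)$ norm. For $w\in H^1(\Omega)$, integration along the segments $s\mapsto\Phi_s(p)$ gives
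$$\int_\Sigma\sup_{s\le L}|w(\Phi_s(p))-w(p)|^2\,dS\le CL\|\nabla w\|^2_\Lambda,\tag{7}$$
$$\|w\|_\Lambda^2\le CL\|w\|_\Sigma^2+CL^2\|\nabla w\|_\Lambda^2,\qquad L\|w\|_\Sigma^2\le C\|w\|_{1,\Lambda}^2 .\tag{8}$$
In particular, $\|w\|_\omega\le C\|w\|_{H^1}$ and $\|w\|_\Lambda\le CL^{1/2}\|w\|_{H^1}$.

Let $\mathcal F_L=\{w:\varphi w\in H^1_0(\Omega)\}$. Then $H^1(\Omega)\subset\mathcal F_L$, and
$$\|\nabla(\varphi w)\|^2+\int W_L|\varphi w|^2=\|\varphi\nabla w\|^2\qquad(w\in\mathcal F_L).\tag{9}$$
To see this, note that $\varphi\in C^1(\Omega)$. Suppose first that $w\in C_c^\infty(\mathbb R^d)$ or $\varphi w\in C_c^\infty(\Omega)$. Then (9) follows by testing $\Delta\varphi=W_L\varphi$ with $\varphi|w|^2$. Density in the first case gives the inclusion, and density in the second gives (9) in general.

Thus $\mathcal F_L$ is a Hilbert space with norm $\|w\|_L^2=\|\varphi\nabla w\|^2+\|\varphi w\|^2$. The form of $H_L+K$, evaluated on $\varphi w$ and $\varphi v$, is
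$$Q_L(w,v)=\langle\varphi\nabla w,\varphi\nabla v\rangle+K\langle\varphi w,\varphi v\rangle-\langle w,\beta_Lv\rangle_\omega .$$
Put $Q(w,v)=q(w,v)+K\langle w,v\rangle$. For $w,v\in H^1(\Omega)$,
$$|Q_L(w,v)-Q(w,v)|\le C\|w\|_{1,\Lambda}\|v\|_{1,\Lambda}.\tag{10}$$
Indeed, the volume terms differ only on $\Lambda$. The remaining terms differ by at most $C\int_\Lambda|\nabla(\bar wv)|+CL\|w\|_\Sigma\|v\|_\Sigma$, and (8) applies.

#### 4.2.2 Two Estimates in the Layer

The first estimate controls functions that live inside the layer.

**Lemma 1.** *Every $w\in\mathcal F_L$ can be written as $w=\hat w+w^\circ$, with $\hat w\in H^1(\Omega)$ and $w^\circ=0$ on $\Omega_L$, such that*
$$\|\hat w\|_{H^1}+\|w^\circ\|_L+L^{-1}\|\varphi w^\circ\|+L^{-1/2}\|w^\circ\|_\omega\le C\|w\|_L .$$

*Proof.* Apply a fixed extension operator $H^1(\Omega)\to H^1(\mathbb R^d)$ to $w\circ\Phi_L$, and compose the result with $\Phi_L^{-1}$. This gives $\hat w$ with $\hat w=w$ on $\Omega_L$ and $\|\hat w\|_{H^1}\le C\|w\|_L$. The bound on $\|w^\circ\|_L$ follows.

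Put $u=\varphi w^\circ\in H^1_0(\Omega)$. By (8) with $\delta L$ in place of $L$, and by (9),
$$\|u\|^2_{\Lambda_{\delta L}}\le C\delta^2L^2\|\nabla u\|^2\le C\delta^2L^2\|\varphi\nabla w^\circ\|^2+C\delta^2\|u\|^2 .$$
Fix $\delta$ so that the last coefficient is at most $1/2$.

Each segment $\{\Phi_s(p):\delta L\le s\le L\}$ has length at most $CL$ and distance at least $c\delta L$ from $\Sigma$. It ends at a point where $\varphi=1$. Since $|W_L|\le C/L^2$, Harnack's inequality on a bounded number of balls gives $\varphi\ge c$ on the segment. Integrating from $s=L$, where $w^\circ=0$, yields
$$\|u\|^2_{\Lambda\setminus\Lambda_{\delta L}}\le CL^2\|\varphi\nabla w^\circ\|^2 .$$
Adding the two bounds gives $\|u\|\le CL\|w\|_L$. Finally, $\omega_L\le C\varphi^2/L$ implies $\|w^\circ\|_\omega\le CL^{-1/2}\|u\|$. ∎

Lemma 1 and (7) give $\|w\|_\omega\le\|\hat w\|_\Sigma+CL^{1/2}\|w\|_L$, and (8) gives $\|\hat w\|^2\le\|\varphi w\|^2+CL\|w\|_L^2$. For every $\eta>0$, the trace inequality $\|\hat w\|^2_\Sigma\le\eta\|\hat w\|^2_{H^1}+C_\eta\|\hat w\|^2$ now yields
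$$\|w\|_\omega^2\le(C\eta+C_\eta L)\|w\|_L^2+C_\eta\|\varphi w\|^2 .$$
Choose $\eta$ small, then $K$ large, and then $L$ small. We obtain
$$\operatorname{Re}Q_L(w,w)\ge\tfrac12\|w\|_L^2,\qquad\operatorname{Re}Q(w,w)\ge\tfrac12\|w\|^2_{H^1}.$$
Hence $H_L+K$ and $H+K$ are invertible.

The second estimate says that the energy of a solution does not concentrate at $\Sigma$, even at corners. It uses a translation argument in the spirit of Savaré [16].

**Lemma 2.** *Suppose $y\in H^1(\Omega)$ satisfies $\langle\nabla w,\nabla y\rangle=\langle w,f\rangle+\langle w,b\rangle_\Sigma$ for all $w\in H^1(\Omega)$. Then*
$$\|y\|_{1,\Lambda}\le CL^{1/2}\big(\|y\|_{H^1}+\|f\|+\|b\|_\Sigma\big).$$

*Proof.* Let $y'=y\circ\Phi_L$. A change of variables gives
$$\|\nabla y'\|^2\le\|\nabla y\|^2-\|\nabla y\|_\Lambda^2+CL\|\nabla y\|^2 .$$
On the other hand,
$$\|\nabla y'\|^2-\|\nabla y\|^2\ge2\operatorname{Re}\langle\nabla(y'-y),\nabla y\rangle=2\operatorname{Re}\big(\langle y'-y,f\rangle+\langle y'-y,b\rangle_\Sigma\big).$$
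We have $\|y'-y\|\le CL\|\nabla y\|$, and (7) gives $\|y'-y\|_\Sigma\le CL^{1/2}\|\nabla y\|_\Lambda$. Therefore
$$\|\nabla y\|^2_\Lambda\le CL\|\nabla y\|^2+CL\|\nabla y\|\,\|f\|+CL^{1/2}\|\nabla y\|_\Lambda\|b\|_\Sigma .$$
Absorb the last term by Young's inequality, and use (8) for $\|y\|_\Lambda$. ∎

#### 4.2.3 Comparison of the Resolvents

**Lemma 3.** *Let $g,h\in L^2(\Omega)$ with $\varphi h=g$ on $\Omega_L$. Put*
$$v=(H+K)^{-1}g,\qquad\varphi v_L=(H_L+K)^{-1}h,\qquad M=\|g\|+\|h\|+L^{-1/2}\|\varphi h-g\| .$$
*Then $\|\varphi(v_L-v)\|+\|v_L-v|_\Sigma\|_\omega\le CLM$.*

*Proof.* Coercivity gives $\|v\|_{H^1}\le CM$. Lemma 2, with $f=g-Kv$ and $b=\beta v$, gives $\|v\|_{1,\Lambda}\le CL^{1/2}M$. Put $e=v_L-v$. For $w\in H^1(\Omega)$,
$$Q_L(w,e)=\langle w,\varphi h-g\rangle+(Q-Q_L)(w,v).$$
By (10), this implies
$$|Q_L(w,e)|\le CL^{1/2}M\|w\|_{1,\Lambda}.\tag{11}$$
For $w\in\mathcal F_L$ and $y\in H^1(\Omega)$, Lemma 1 gives
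$$|Q_L(w^\circ,y)|+|Q_L(y,w^\circ)|\le C\|w\|_L\big(\|y\|_{1,\Lambda}+L^{1/2}\|y\|_{H^1}\big).\tag{12}$$
Consequently,
$$|Q_L(w^\circ,e)|=|\langle\varphi w^\circ,h\rangle-Q_L(w^\circ,v)|\le CL^{1/2}M\|w\|_L .$$
Combine this, for $w=e$, with (11) for $\hat e$. Coercivity then gives
$$\|e\|_L\le CL^{1/2}M.\tag{13}$$

We gain another factor $L^{1/2}$ by Aubin–Nitsche duality. Put $a^2=\|\hat e\|^2+\|\hat e\|_\Sigma^2$. Let $y\in H^1(\Omega)$ solve
$$Q(y,w)=\langle\hat e,w\rangle+\langle\hat e,w\rangle_\Sigma\quad\text{for all }w\in H^1(\Omega).$$
Then $\|y\|_{H^1}\le Ca$, and Lemma 2 gives $\|y\|_{1,\Lambda}\le CL^{1/2}a$. Now
$$a^2=Q(y,\hat e)=(Q-Q_L)(y,\hat e)+Q_L(y,e)-Q_L(y,e^\circ).$$
By (10), (11) and (12) respectively, together with (13) and Lemma 1, each of the three terms is at most $CLMa$ in modulus. So $a\le CLM$.

Finally,
$$\|\varphi e\|\le a+\|\varphi e^\circ\|,\qquad\|v_L-v|_\Sigma\|_\omega\le a+\|e^\circ\|_\omega+\|\hat e-\hat e|_\Sigma\|_\omega+\|v-v|_\Sigma\|_\omega .$$
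Every term on the right is at most $CLM$, by Lemma 1, (13), (7) and the bound on $\|v\|_{1,\Lambda}$. ∎

Taking $g=\varphi h$ proves the first bound of Theorem 2. The operator $(H+K)^{-1}$ and its adjoint map $L^2$ boundedly into $H^1$. By (8), multiplying either of them on the left by $1-\varphi$ gives an operator of norm at most $CL^{1/2}$. The second bound follows. ∎

### 4.3 Theorem 3: The Probability Distribution

Define $\Gamma_Lu=\sqrt{2\operatorname{Im}\beta_L}\;u/\varphi$ on $\Lambda$. Identity (1) holds for $\psi^L_t$, with $\Gamma_L$ and the $\omega$-norm. Moreover,
$$\rho_L=\int_0^L|\Gamma_L\psi_t^L|^2\,\omega_L\,ds,\qquad\rho=\int_0^L|\Gamma\psi_t|^2\,\omega_L\,ds .$$
The Cauchy–Schwarz inequality and (1) therefore give
$$d_\tau\le2\Big(\int_0^\tau\|\Gamma_L\psi^L_t-\Gamma\psi_t\|_\omega^2\,dt\Big)^{1/2}.\tag{14}$$

To pass from resolvents to the dynamics, we adapt Wheeler's elliptic projection [17]. For $v\in\operatorname{dom}H$, set
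$$P_Lv=(H_L+K)^{-1}\varphi(H+K)v,\qquad\varepsilon_L(v)=\|P_Lv-\varphi v\|+\|\Gamma_LP_Lv-\Gamma v\|_\omega .$$

**Lemma 4.** *For $\psi_0\in\operatorname{dom}H^2$ and $\tau\le\infty$,*
$$\mathcal E_\tau\le C\Big(\|\psi_0\|_\Lambda+\sup_{t<\tau}\varepsilon_L(\psi_t)+\Big(\int_0^\tau\varepsilon_L(\psi_t)^2dt\Big)^{1/2}+\int_0^\tau\varepsilon_L\big((H+K)\psi_t\big)\,dt\Big).\tag{15}$$
*Suppose further that $\varepsilon_L(v)\le C\|(H+K)v\|$ and $\varepsilon_L(v)\to0$ for every $v\in\operatorname{dom}H$. Then $\mathcal E_\tau\to0$ for every $\psi_0\in L^2$ and $\tau<\infty$. If $\|\psi_t\|\to0$ as $t\to\infty$, then also $\mathcal E_\infty\to0$.*

*Proof.* By the definition of $P_L$,
$$(i\partial_t-H_L)P_L\psi_t=(P_L-\varphi)(H+K)\psi_t=:f_t .$$
Hence $r_t=\psi_t^L-P_L\psi_t$ satisfies
$$r_t=e^{-iH_Lt}r_0+i\int_0^te^{-iH_L(t-t')}f_{t'}\,dt' .$$
Apply (1) for $H_L$ and Minkowski's inequality. They bound both $\sup_{t<\tau}\|r_t\|$ and $(\int_0^\tau\|\Gamma_Lr_t\|_\omega^2dt)^{1/2}$ by $\|r_0\|+\int_0^\tau\|f_t\|\,dt$. We have
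$$\|r_0\|\le\|\psi_0\|_\Lambda+\varepsilon_L(\psi_0),\qquad\|f_t\|\le\varepsilon_L((H+K)\psi_t).$$
The triangle inequality and (14) now give (15).

Assume the further hypothesis and let $\tau<\infty$. The integrals in (15) tend to 0 by dominated convergence. The supremum tends to 0 because the seminorms $\varepsilon_L$ are equicontinuous on $\operatorname{dom}H$, in which the orbit over $[0,\tau]$ is compact. General $\psi_0$ follow by density, since (1) makes $\mathcal E_\tau$ Lipschitz in $\psi_0$, uniformly in $L$.

Finally, (1) gives $\mathcal E_\infty\le\mathcal E_\tau+2(\|\psi^L_\tau\|+\|\psi_\tau\|)$. Let $L\to0$ and then $\tau\to\infty$. ∎

Apply Lemma 3 with $g=(H+K)v$ and $h=\varphi g$. Since $\operatorname{Im}\beta\ge\kappa$, we have $|\sqrt{\operatorname{Im}\beta_L}-\sqrt{\operatorname{Im}\beta}|\le CL$. Thus
$$\varepsilon_L(v)\le CL\|g\|+CL^{1/2}\|g\|_\Lambda .$$
This verifies the further hypothesis of Lemma 4 and proves Theorem 3(a) for finite $\tau$.

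If $v\in\operatorname{dom}H^2$, then (8) and coercivity give
$$\varepsilon_L(v)\le CL\|g\|_{H^1}\le CL\|(H+K)^2v\| .$$
Let $\psi_0\in C_c^\infty(\Omega_L)$. The function $t\mapsto\|(H+K)^3\psi_t\|$ is non-increasing, so (15) yields
$$\mathcal E_\tau\le CL\Big(\|(H+K)^3\psi_0\|+\int_0^\tau\|(H+K)^3\psi_t\|\,dt\Big).\tag{16}$$
This proves Theorem 3(b). The statements with $\tau=\infty$ are completed in Section 4.5.

### 4.4 Theorem 4: Spin

#### 4.4.1 The Limiting Hamiltonian

Write $D=\sigma\cdot\nabla$. The norm of $Du$ does not control $\nabla u$ near $\Sigma$, so we need a form domain larger than $H^1$. A planar, self-adjoint analogue of the following construction is studied in [18].

Let $\mathcal F$ consist of all $u\in L^2(\Omega;\mathbb C^2)$ with $Du\in L^2$ for which some $\gamma u\in L^2(\Sigma;\mathbb C^2)$ satisfies
$$\langle D\xi,u\rangle+\langle\xi,Du\rangle=\langle\xi,(\sigma\cdot n)\gamma u\rangle_\Sigma\quad\text{for all }\xi\in C^\infty(\overline\Omega;\mathbb C^2).\tag{17}$$
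The trace $\gamma u$ is unique, and for $u\in H^1$ it is the usual trace. The space $\mathcal F$ is a Hilbert space with norm $\|u\|^2_{\mathcal F}=\|u\|^2+\|Du\|^2+\|\gamma u\|_\Sigma^2$.

Take $K=1$ and
$$Q(w,v)=\langle Dw,Dv\rangle+\langle w,v\rangle-\langle\gamma w,\beta\gamma v\rangle_\Sigma .$$
Choose $\theta<\pi/2$ so close to $\pi/2$ that $\operatorname{Re}(-e^{i\theta}\beta)\ge c$. Then $\operatorname{Re}(e^{i\theta}Q(u,u))\ge c\|u\|_{\mathcal F}^2$. By the Lax–Milgram theorem, $Q$ defines a densely defined invertible operator $H+1$.

We have $\operatorname{Im}\langle u,Hu\rangle\le0$. The resolvent set contains a neighborhood of $-1$ and so meets the upper half plane. By the Lumer–Phillips theorem, $e^{-iHt}$ is a contraction semigroup. Identity (1) holds with $\Gamma=\sqrt{2\operatorname{Im}\beta}\,\gamma$.

For $v\in\operatorname{dom}H$, testing with smooth $\xi$ shows that $Hv=-\Delta v$, that $Dv\in\mathcal F$, and that $(\sigma\cdot n)\gamma Dv=\beta\gamma v$. This is the boundary condition (2).

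**Lemma 5.** *$C^\infty(\overline\Omega;\mathbb C^2)$ is dense in $\mathcal F$.*

*Proof.* Let a tilde denote extension by zero. By (17),
$$D\tilde u=\widetilde{Du}-(\sigma\cdot n)\gamma u\,dS .$$
Let $G$ be the fundamental solution of $\Delta$. Since $D^2=\Delta$, we have $u=u_1+u_2$ in $\Omega$, where
$$u_1=DG*\widetilde{Du}\in H^1(\Omega),\qquad u_2=-DG*\big((\sigma\cdot n)\gamma u\,dS\big).$$
The function $u_1$ can be approximated in $H^1$, so only $u_2$ needs attention. It lies in $L^2(\Omega)$ and satisfies $Du_2=0$ in $\Omega$.

On a Lipschitz surface, the gradient of a single layer potential with $L^2$ density has nontangential limits a.e., and its nontangential maximal function lies in $L^2(\Sigma)$ [19, 20]. Put $y_s=u_2\circ\Phi_s\in C^\infty(\overline\Omega)$. As $s\to0$, we have $y_s\to u_2$ in $L^2(\Omega)$, and $y_s|_\Sigma$ converges in $L^2(\Sigma)$ by dominated convergence.

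Since $Du_2=0$, the chain rule gives
$$\|Dy_s\|^2\le C\int_{\Omega_s}s^2|\nabla u_2|^2 .$$
On $\Omega_s$ we have $s\le C\operatorname{dist}(x,\Sigma)$. Interior estimates for harmonic functions give $\int_\Omega\operatorname{dist}(x,\Sigma)^2|\nabla u_2|^2\le C\|u_2\|^2$. So $Dy_s\to0$ by dominated convergence. Thus $y_s$ converges in $\mathcal F$, and its limit is $u_2$. ∎

#### 4.4.2 Convergence of the Layer

Write $\chi=\chi_L$. From $\sigma_j\sigma_k=\delta_{jk}+i\epsilon_{jkl}\sigma_l$ and an integration by parts,
$$\big\langle u,\sigma\cdot(\nabla\chi\times(-i\nabla))u\big\rangle=\int\chi\big(|Du|^2-|\nabla u|^2\big).$$
The spin–orbit term is symmetric and of first order. So $H_L$ generates a contraction semigroup obeying (1), and it has compact resolvent.

Since $\varphi=1$ on the support of $\chi$, identity (9) turns the form of $H_L+1$ into
$$Q_L(w,v)=\langle\nabla w,(\varphi^2-\chi)\nabla v\rangle+\langle Dw,\chi Dv\rangle+\langle\varphi w,\varphi v\rangle-\langle w,\beta v\rangle_\omega .$$
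Here $0\le\chi\le\varphi^2$. Define
$$[w]^2=\int\big((\varphi^2-\chi)|\nabla w|^2+\chi|Dw|^2+\varphi^2|w|^2\big)+\|w\|_\omega^2 .$$
Then $\operatorname{Re}(e^{i\theta}Q_L(w,w))\ge c[w]^2$. Since $|Dw|^2\le3|\nabla w|^2$, also $\|\varphi Dw\|^2\le3[w]^2$. In particular, $H_L+1$ is injective and hence invertible.

Fix $v\in\operatorname{dom}H$, and put $g=(H+1)v$ and $v_L=P_Lv/\varphi$. Then $Q_L(w,v_L)=\langle\varphi w,\varphi g\rangle$ for all $w\in\mathcal F_L$. Hence $[v_L]\le C\|g\|$, and so $\varepsilon_L(v)\le C\|g\|$.

Every sequence $L\to0$ has a subsequence along which
$$\varphi v_L\rightharpoonup v',\qquad\varphi Dv_L\rightharpoonup Dv',\qquad\int_0^Lv_L(\Phi_s(\cdot))\,\omega_L\,ds\rightharpoonup b$$
weakly in $L^2(\Omega)$, $L^2(\Omega)$ and $L^2(\Sigma)$, respectively. For smooth $\xi$ and $L/2<s<L$, Gauss's theorem on $\Omega_s$ reads
$$\langle D\xi,v_L\rangle_{\Omega_s}+\langle\xi,Dv_L\rangle_{\Omega_s}=\big\langle\xi\circ\Phi_s,(\sigma\cdot n_s)\,v_L\circ\Phi_s\big\rangle_\Sigma .$$
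Here $n_s=\operatorname{cof}(\nabla\Phi_s)\,n=n+\mathcal O(s)$. Average over $s$ and let $L\to0$. The result is (17) for $v'$, so $v'\in\mathcal F$ and $\gamma v'=b$.

By Cauchy–Schwarz, the contribution of $\Lambda$ to the volume terms of $Q_L(\xi,v_L)$ is at most $C_\xi L^{1/2}[v_L]$. Therefore
$$Q_L(\xi,v_L)\to Q(\xi,v'),\qquad Q_L(v_L,\xi)\to Q(v',\xi),\qquad Q_L(\xi,\xi)\to Q(\xi,\xi).$$
The first limit gives $Q(\xi,v')=\langle\xi,g\rangle$, so $v'=v$ by Lemma 5. Hence these limits hold without passing to a subsequence. Furthermore,
$$Q_L(v_L,v_L)=\langle\varphi v_L,\varphi g\rangle\to\langle v,g\rangle=Q(v,v).$$
Expanding $Q_L(v_L-\xi,v_L-\xi)$ and using coercivity, we obtain
$$\limsup_{L\to0}\,[v_L-\xi]\le C\|v-\xi\|_{\mathcal F}.$$
Since $\|\xi-\xi|_\Sigma\|_\omega\to0$, it follows that $\limsup\varepsilon_L(v)\le C\|v-\xi\|_{\mathcal F}$. By Lemma 5, $\varepsilon_L(v)\to0$.

Lemma 4 applies with the same proof. Theorem 4 thus follows once we know that $\|\psi_t\|\to0$.

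### 4.5 Large Times

**Lemma 6.** *Let $\Omega$ be bounded. For either ABC,*
$$\|e^{-iHt}(H+K)^{-1}\|\le C(1+t)^{-1/6}.$$

*Proof.* In the spinless case, let $D=\nabla$ and $\mathcal F=H^1(\Omega)$, and let $\gamma$ be the trace. Take $E\in\mathbb R$ and $u\in\operatorname{dom}H$. Put $f=(H-E)u$ and $m=1+|E|$. The imaginary part of $\langle u,f\rangle$ and coercivity give, respectively,
$$\kappa\|\gamma u\|_\Sigma^2\le\|f\|\,\|u\|,\qquad\|u\|_{\mathcal F}\le C\big(m^{1/2}\|u\|+\|f\|\big).\tag{18}$$

Let $\tilde u$ be the extension of $u$ by zero. Gauss's theorem and the boundedness of the trace map $H^{2/3}(\mathbb R^d)\to L^2(\Sigma)$ give $\|D\tilde u\|_{H^{-2/3}}\le C\|u\|_{\mathcal F}$. Taking Fourier transforms, we get $\|\tilde u\|_{H^{1/3}}\le C\|u\|_{\mathcal F}$.

For $\xi\in C_c^\infty(\mathbb R^d)$, Gauss's theorem and the weak equation for $u$ express $\langle(\Delta+E)\xi,\tilde u\rangle$ as $-\langle\xi,f\rangle$ plus boundary integrals of $\gamma u$ against $\xi$ and $D\xi$. Their coefficients are bounded and independent of $E$. Hence
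$$\|(\Delta+E)\tilde u\|_{H^{-2}}\le C\big(\|f\|+\|\gamma u\|_\Sigma\big).$$

Next, smooth functions $w$ supported in a fixed ball obey the classical bound $\|w\|\le C\|(\Delta+E)w\|$, uniformly in $E$. Indeed,
$$\operatorname{Re}\big\langle(\Delta+E)w,(x_1\partial_1+\tfrac12)w\big\rangle=-\|\partial_1w\|^2,$$
and $\|w\|\le C\|\partial_1w\|$. Apply this bound to the mollification $w$ of $\tilde u$ at scale $\delta\le1$. Since $\|\tilde u-w\|\le C\delta^{1/3}\|\tilde u\|_{H^{1/3}}$, we obtain
$$\|u\|\le C\delta^{1/3}\|u\|_{\mathcal F}+C\delta^{-2}\big(\|f\|+\|\gamma u\|_\Sigma\big).$$
Choose $\delta=cm^{-3/2}$ with $c$ small. By (18),
$$\|u\|\le Cm^3\big(\|f\|+\|f\|^{1/2}\|u\|^{1/2}\big),\qquad\text{and so}\qquad\|u\|\le Cm^6\|f\| .$$

The open upper half plane lies in the resolvent set of $H$. This estimate therefore puts $\mathbb R$ in the resolvent set, with $\|(H-E)^{-1}\|\le Cm^6$.

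We now use the Borichev–Tomilov theorem [21, Thm. 2.4]. It concerns a bounded $C_0$-semigroup on a Hilbert space whose generator $A$ has no imaginary spectrum. If $\|(is-A)^{-1}\|=\mathcal O(|s|^\alpha)$, then $\|e^{tA}A^{-1}\|=\mathcal O(t^{-1/\alpha})$. Taking $A=-iH$ and $\alpha=6$ proves the lemma. ∎

By density, $\|\psi_t\|\to0$ for every $\psi_0$. This completes Theorems 3(a) and 4. Applying Lemma 6 seven times, each with time $t/7$, gives
$$\|(H+K)^3\psi_t\|\le C(1+t)^{-7/6}\|(H+K)^{10}\psi_0\| .$$
Inserting this in (16) proves Theorem 3(c). ∎

### 4.6 Theorem 5: Sharpness

#### 4.6.1 Depth of the Well

By (8), $\|u\|_\Lambda^2\le CL^2\|\nabla u\|^2$ on $H^1_0(\Omega)$. For small $\delta$, therefore, $\operatorname{Re}\langle u,H_Lu\rangle\ge\frac12\|\nabla u\|^2$. So $(H_L+1-i)^{-1}g$ is bounded in $H^1_0(\Omega)$ for each $g\in L^2$.

Testing against $C_c^\infty(\Omega)$ identifies every weak limit as $(-\Delta_{\rm Dir}+1-i)^{-1}g$. Rellich's theorem makes the convergence strong in $L^2$. By the Trotter–Kato theorem, $e^{-iH_Lt}$ converges strongly to a unitary group. Hence $\|\psi_t^L\|\to1$, which proves (a).

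#### 4.6.2 Rate of Convergence

Let $z=E+i=k^2$ with $\operatorname{Im}k>0$, and let $u=(H-z)^{-1}\psi_0$ and $u_L=(H_L-z)^{-1}\psi_0$. Plancherel's theorem gives
$$\int_0^\infty e^{-2t}(\rho_L-\rho)\,dt=\frac1{2\pi}\int_{\mathbb R}\big(\|\Gamma_Lu_L\|_\omega^2-|\Gamma u|^2\big)\,dE.\tag{19}$$
Between the support of $\psi_0$ and the respective detector, both solutions have the form $Ae^{ikx}+Be^{-ikx}$. They share the coefficient
$$A=\frac i{2k}\int e^{-iky}\psi_0(y)\,dy .$$
As a function of $E$, it is not identically zero and decays faster than any power. The matching conditions give
$$u(0)=\frac{2kA}{k+\kappa},\qquad u_L(-L)=\frac{2ikAe^{-ikL}}{ik-\nu\cot(\nu L)},\qquad\nu^2=z+\Big(\frac\pi{2L}+\frac{2i\kappa}\pi\Big)^2 .$$
Inside the well, $u_L$ is proportional to $\sin(\nu x)$.

For $|z|\le1/L$ we have $\nu=\pi/2L+2i\kappa/\pi+zL/\pi+\mathcal O(L^2|z|)$. It follows that
$$-\nu\cot(\nu L)=i\kappa+L\Big(\frac z2-\frac{4\kappa^2}{\pi^2}\Big)+\mathcal O(L^2|z|),$$
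$$\|\Gamma_Lu_L\|_\omega^2=\frac{4\kappa}L\int_{-L}^0|u_L|^2\,dx=2\kappa|u_L(-L)|^2\big(1+\mathcal O(L^2|z|)\big).$$
Hence $\|\Gamma_Lu_L\|_\omega^2=|\Gamma u|^2\big(1+LF+\mathcal O(L^2|z|)\big)$, where
$$F=2\operatorname{Im}k-\operatorname{Im}\frac{k^2-8\kappa^2/\pi^2}{k+\kappa}=\operatorname{Im}k\,\Big(1+\frac{(1-8/\pi^2)\kappa^2}{|k+\kappa|^2}\Big)>0 .$$
On $|z|>1/L$, the integrand in (19) is at least $-|\Gamma u|^2$, whose integral there is $\mathcal O(L^2)$. So (19) is at least $cL$.

The left side of (19) is at most $\int_0^\infty2e^{-2\tau}d_\tau\,d\tau$. The function $d_\tau$ is non-decreasing in $\tau$, and it is at most $C_{\psi_0}L(1+\tau)$ by Theorem 3(b). Therefore $d_\tau\ge cL/2$ for a sufficiently large fixed $\tau$. ∎

## 5 Conclusion

On any bounded Lipschitz region, the absorbing boundary rule is the limit of a square well and an absorber in front of a Dirichlet wall. The limit holds for the Hamiltonian, the wave function, and the joint distribution of detection time and place. For smooth states, the total variation error is $\mathcal O(L)$ over all times. With a spin–orbit term in the layer, the construction also yields the spin-coupled ABC. On the half-line, our theorems prove the convergence of the Hamiltonian and of the detection time distribution proposed in [5] for the complex well, with the exact rate for the latter.

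We have not optimized the Sobolev exponents in Theorem 3, and we obtain no rate in Theorem 4. The delta potential of [5], Bohmian trajectories, and several particles are not treated here.
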